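\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{predl}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On strong exceptional collections of line bundles on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strong exceptional collection of line bundles of maximal length on any smooth projective rational surface is an augmentation in the sense of L.\,Hille and M.\,Perling, unless it belongs to an explicit family on blow-ups of the del Pezzo surface of degree $6$. Thus the augmentation conjecture holds on every rational surface of degree $\ge 3$. We list all surfaces on which it fails; they occur in each degree $\le 2$. We deduce that strong exceptional collections of line bundles of maximal length on rational surfaces are full. For collections that are not assumed to be strong, we show that the augmentation statement is true in degree $\ge 4$ and false in degree $3$.
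\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective rational surface over an algebraically closed field of characteristic zero. We write $K$ for its canonical class and call $K^2$ the degree of $X$. This paper answers the following questions.
\begin{itemize}
\item Which strong exceptional collections of line bundles of maximal length on $X$ can be built from a Hirzebruch surface, one blow-up at a time?
\item On which surfaces do other such collections exist?
\end{itemize}

Lutz Hille and Markus Perling \cite{HP} encoded collections of maximal length by \emph{toric systems} and introduced \emph{augmentation}, an operation which lifts a toric system to a blow-up. In the terminology of \cite{EXZ}, recalled in Section~\ref{s_prelim}, their conjecture reads as follows.

\begin{conjecture}\label{conj}
Every strong exceptional toric system on $X$ is a strong exceptional augmentation.
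\end{conjecture}

Hille and Perling proved this for toric surfaces. Alexey Elagin and Valery Lunts \cite{EL} proved it for del Pezzo surfaces. The closest earlier work is that of Alexey Elagin, Junyan Xu and Shizhuo Zhang \cite{EXZ}, published in part as \cite{EXZ2}. They proved the conjecture for cyclic strong collections and, with the help of a computer, for weak del Pezzo surfaces of degree $\ge3$. Their computer search also found counterexamples on some weak del Pezzo surfaces of degree $2$.

We find all counterexamples, with no assumption on the degree or on $-K$. Suppose that $\Pic X$ has an orthogonal basis $H,e_1,e_2,e_3,E_1,\ldots,E_k$, where $k\ge4$, with
$$H^2=1,\qquad e_a^2=E_i^2=-1,\qquad K=-3H+\sum e_a+\sum E_i.$$
Put
$$F_a=H-e_a,\qquad H'=2H-e_1-e_2-e_3,\qquad e'_a=H'-F_a,\qquad \beta^a_{ij}=E_i+E_j-F_a.$$

\begin{definition}
A toric system is \emph{hexagonal} if, up to twisting and dualizing, its line bundles are given in such a basis by the divisors
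\begin{equation}\label{eq_hex}
0;\quad E_1,\ldots,E_k;\quad F_1,F_2,F_3;\quad H,H'
\end{equation}
(in any order inside each group). It is \emph{exotic} if the basis can be chosen so that all classes in one of the following lists are classes of $(-2)$-curves:
\begin{align*}
\text{the \emph{diamond}:}&\quad \beta^1_{12},\ \beta^2_{13},\ \beta^2_{24},\ \beta^3_{14},\ \beta^3_{23};\\
\text{the \emph{star}:}&\quad \beta^1_{14},\ \beta^2_{24},\ \beta^3_{34},\ E_1-e_1,\ E_2-e_2,\ E_3-e_3.
\end{align*}
\end{definition}

\begin{theorem}\label{th_main}
A strong exceptional toric system on a smooth projective rational surface is either a strong exceptional augmentation or exotic. An exotic system is not an augmentation, even in the weak sense.
\end{theorem}

A surface with an exotic system has degree $6-k\le2$. Hence Conjecture~\ref{conj} holds on \emph{all} rational surfaces of degree $\ge3$.

The surfaces where it fails are also explicit. Let $S$ be the del Pezzo surface of degree $6$. It has a hexagon of $(-1)$-curves and three conic bundles $\pi_1,\pi_2,\pi_3$. Call a smooth fibre of $\pi_a$ an \emph{$a$-conic}. Its \emph{ends} are the two points where it meets the hexagon. A \emph{special quadruple} consists of four distinct points of $S$ and a curve $B$, of one of three kinds.
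\begin{enumerate}
\item[(I)] The pair $p_1p_2$ lies on a $1$-conic, the pairs $p_1p_3$, $p_2p_4$ lie on $2$-conics, and the pairs $p_1p_4$, $p_2p_3$ lie on $3$-conics. Here $B$ is the union of the five conics.
\item[(II)] The points are a point $p$ off the hexagon and one end of each of the three conics through $p$. Here $B$ is the union of these conics and of the three sides containing the chosen ends.
\item[(III)] The points are the ends of a $1$-conic and the nodes of the two singular fibres of $\pi_1$. Here $B$ is the union of this conic and the hexagon.
\end{enumerate}
If the complement of the hexagon is written as $xyz=1$, then examples of (I) are $(1,1,1)$, $(1,t,t^{-1})$, $(t,1,t^{-1})$, $(t^{-1},t,1)$ with $t\ne0,1$.

\begin{theorem}\label{th_surfaces}
Conjecture~\ref{conj} fails on $X$ if and only if $X$ is the blow-up of $S$ at a special quadruple and at finitely many (possibly no) further distinct points outside $B$. In particular, it fails in every degree $\le2$.
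\end{theorem}

Johannes Krah \cite{Kr} found an exceptional collection of line bundles of maximal length on a rational surface which is not full. This cannot happen for strong collections.

\begin{corollary}\label{cor_full}
Every strong exceptional collection of line bundles of maximal length on a smooth projective rational surface is full.
\end{corollary}

It is asked in the introduction of \cite{EXZ} whether strongness can be dropped in degree $\ge3$. Andreas Hochenegger and Nathan Ilten \cite{HI} had shown that it can for toric surfaces of degree $\ge6$. The answer is negative, and the correct bound is $4$.

\begin{theorem}\label{th_four}
Every exceptional toric system on a rational surface of degree $\ge4$ is an exceptional augmentation. On some weak del Pezzo surface of degree $3$ there is an exceptional toric system which is not an augmentation in the weak sense.
\end{theorem}

We now describe the structure of the text. As in \cite{EL,EXZ}, the task is to find a $(-1)$-curve among the differences of the line bundles. Section~\ref{s_prelim} contains preliminaries. Section~\ref{s_first} reduces toric systems of the first kind to a case settled in \cite{EXZ}. In Section~\ref{s_second} we attach to a system of the second kind a class $N$ which can be negative only on a few explicit $(-2)$-curves, and we make $N$ nef by reflections. The use of such reflections, and of the spherical twists behind them, goes back to Hochenegger \cite{Ho}. Our main tool is Proposition~\ref{prop_key}: a $(-1)$-class orthogonal to $N$ and fixed by all these reflections yields the required curve. This leaves only hexagonal systems, which we treat in Section~\ref{s_hex} by means of a coloured graph. Section~\ref{s_surf} proves Theorem~\ref{th_surfaces} and Corollary~\ref{cor_full}. Sections~\ref{s_four} and~\ref{s_three} prove Theorem~\ref{th_four}. Neither our proofs nor the results they rely on use a computer.

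\section{Toric systems, differences and reflections}\label{s_prelim}

An \emph{$r$-class} is a class $D$ with $D^2=r$ and $K\cdot D=-r-2$. It satisfies $\chi(-D)=0$ and $\chi(D)=r+2$. We call a $(-2)$-class $R$ a \emph{root}, and put $s_R(D)=D+(D\cdot R)R$.

Let $n=\rank\Pic X+2$. A \emph{toric system} is a sequence $A=(A_1,\ldots,A_n)$ in $\Pic X$ with sum $-K$, in which cyclically adjacent entries have product $1$ and other pairs of entries have product $0$. We write $A^2=(A_1^2,\ldots,A_n^2)$. Choose $D_1,\ldots,D_n$ with $D_{i+1}-D_i=A_i$. Then $A$ is called (strong) exceptional or full if the collection $(\O_X(D_1),\ldots,\O_X(D_n))$ is so.

If $A_m^2=-2$, the \emph{permutation} $s_{A_m}A$ interchanges two neighbouring line bundles. If $X\to X'$ is the blow-up of a point with exceptional curve $E$, an \emph{elementary augmentation} of a toric system on $X'$ is obtained by pulling it back, inserting $E$, and subtracting $E$ from the two neighbours. An \emph{augmentation in the weak sense} is a system obtained from a toric system on a Hirzebruch surface by permutations, cyclic shifts and elementary augmentations. It is a \emph{(strong) exceptional augmentation} if all the intermediate systems can be taken (strong) exceptional. The system on $\P^2$ is counted as such an augmentation. These notions are invariant under the \emph{symmetry} $A\mapsto(A_{n-1},\ldots,A_1,A_n)$, which dualizes the collection \cite[Sections 6, 7]{EXZ}.

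We use the following known facts.
\begin{enumerate}
\item[(F1)] The $A_i$ generate $\Pic X$, and $A^2$ is the sequence of self-intersections of the invariant curves on a smooth projective toric surface \cite[Proposition 2.7, Theorem 3.5]{HP}.
\item[(F2)] Permutations with $m\ne n$ preserve strong exceptionality. A permutation preserves exceptionality if $\O_X(A_m)$ has no cohomology \cite[Lemma 6.2]{EXZ}.
\item[(F3)] If $A_m$ is a $(-1)$-curve, then $A$ is an elementary augmentation of a system $A'$ on the blow-down. The system $A$ is exceptional if and only if $A'$ is. If $A$ is strong exceptional, so is $A'$. Exceptional augmentations are full. See \cite[Propositions 2.19, 2.21, 3.3]{EL}.
\end{enumerate}

A \emph{difference} of $A$ is a class $D_j-D_i$ with $1\le i<j\le n$. It is an $r$-class with $r+2=\sum_{i\le m<j}(A_m^2+2)$. Suppose that $A$ is strong exceptional. Then $r\ge-2$, and the $D_i$ split into \emph{blocks}, inside which the differences are roots. These roots and their negatives are the \emph{block roots}. The definition and Serre duality give:
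\begin{enumerate}
\item[(S1)] a difference with $r\ge-1$ has $h^0=r+2$ and $h^1=0$;
\item[(S2)] no block root is effective;
\item[(S3)] $K+D$ is not effective for any difference $D$.
\end{enumerate}
We call a strong exceptional system \emph{primitive} if $\rank\Pic X\ge3$ and no difference is the class of a $(-1)$-curve. A difference with $r=-1$ joins two consecutive blocks, so permutations inside these blocks turn it into an entry $A_m$ with $m<n$. Thus, if $\rank\Pic X\ge3$, a non-primitive system can be blown down by (F2) and (F3).

The next lemma is a variant of an inequality of Elagin \cite{E}.

\begin{lemma}\label{lem_bound}
Let $D$ be effective with $h^1(D)=0$, and let $Z$ be a reduced connected curve. Then $D\cdot Z\ge-1$. If $Z$ is irreducible and $D\cdot Z=-1$, then $p_a(Z)=0$.
\end{lemma}
\begin{proof}
We have
$$h^1(\O_Z(D))\le h^2(D-Z)=h^0(K+Z-D)\le h^0(K+Z)=p_a(Z).$$
So $D\cdot Z+1-p_a(Z)=\chi(\O_Z(D))\ge-p_a(Z)$. In the second situation $D-Z$ is effective, so $h^2(D-Z)=0$. Then $\O_Z(D)$ has no cohomology, and $p_a(Z)=0$.
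\end{proof}

\begin{lemma}\label{lem_twist}
Let $A$ be strong exceptional and let $C$ be a $(-2)$-curve with $|D\cdot C|\le1$ for all differences $D$. Then $s_CA$ is strong exceptional.
\end{lemma}
\begin{proof}
If $D\cdot C=-1$, the quotient $\O_X(D)/\O_X(D-C)=\O_C(-1)$ has no cohomology. Hence $D$ and $s_CD$ have the same cohomology whenever $|D\cdot C|\le1$.
\end{proof}

Call a root \emph{nodal} if it is obtained from a $(-2)$-curve by reflections in $(-2)$-curves.

\begin{lemma}\label{lem_nodal}
Let $R,R'$ be nodal roots.
\begin{enumerate}
\item One of $R,-R$ is effective.
\item If $R$ is effective and $C\ne R$ is a $(-2)$-curve, then $s_CR$ is effective.
\item If $R+R'$ or $R-R'$ is a root, then it is nodal. In particular, $R-R'$ is not a block root of a strong exceptional system.
\end{enumerate}
\end{lemma}
\begin{proof}
For finitely many distinct $(-2)$-curves, $(-C_i\cdot C_j)$ is a generalized Cartan matrix. Each of its real roots is positive or negative \cite[\S1.3, Proposition 3.7]{Ka}, which gives (1).

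If (2) fails, then $R$ and $-s_CR$ are effective, and their sum is a multiple of $C$. As $C^2<0$, this forces $R=C$.

In (3) the root in question equals $s_{R'}R$, and $s_{R'}$ is a product of reflections in $(-2)$-curves. The last claim follows from (1) and (S2).
\end{proof}

\section{Toric systems of the first kind}\label{s_first}

A strong exceptional system is of the \emph{first kind} if $A_n^2\ge-2$, and of the \emph{second kind} otherwise. For the first kind, the following is proved in \cite[Proposition 5.1, Lemmas 9.1 and 9.2, Theorem 9.9]{EXZ}. One has $K^2\ge3$. If $K^2\le7$, every $(-1)$-class is the sum of a cyclic segment of entries of $A$. If $X$ is a weak del Pezzo surface, then $A$ is a strong exceptional augmentation.

\begin{predl}\label{prop_first}
If $A$ is primitive and of the first kind, then $X$ is a weak del Pezzo surface. Hence $A$ is a strong exceptional augmentation.
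\end{predl}
\begin{proof}
The segment representing a $(-1)$-curve $E$ must contain $A_n$. So $-K-E$ is a difference, and it is effective because $\chi(-K-E)=K^2-1>0$.

Suppose that $K\cdot C>0$ for an irreducible curve $C$. Choose a $\P^1$-fibration of $X$. Some singular fibre contains or meets $C$. This fibre is connected and contains a $(-1)$-curve, and $K$ is non-negative on its components other than $(-1)$-curves. Adding to $C$ a chain of the latter components, we get a reduced connected curve $Z$ with $K\cdot Z\ge1$ and $E\cdot Z\ge1$ for some $(-1)$-curve $E$. Then $(-K-E)\cdot Z\le-2$, contrary to Lemma~\ref{lem_bound}.
\end{proof}

\section{Toric systems of the second kind}\label{s_second}

\subsection{Normal forms}
By \cite[Proposition 5.2]{EXZ}, in the form used in Sections 11 and 12 there, the sequence $A^2$ of a system of the second kind is, up to symmetry, one of the following:
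$$\begin{array}{ll}
\text{IIa}&(b,c,d,*)\\
\text{IIb}&(b,c,-2,-1,-2,*)\\
\text{IIc}&(-2,-1,-2,c,-2,-1,-2,*)\\
\text{III}&(-1,-2,\ldots,-2,0,0,-2,\ldots,-2,-1,*)\ \text{ or }\ (-1,-2,\ldots,-2,0,1,*)\\
\text{IV}&(-1,-2,\ldots,-2,1,0,-2,*)\\
\text{V}&(-1,-2,\ldots,-2,0,-1,-1,-2,*)\\
\text{VI}&(-1,-2,\ldots,-2,0,-2,-1,-2,-2,*).
\end{array}$$
Here $c\ge-2$, each of $b,d$ is $(0)$ or $(-1,-2,\ldots,-2,-1)$, and strings $-2,\ldots,-2$ may be empty. The last entry is $\le-3$ and is determined by $\sum A_i^2=12-3n$.

By (F1), the sequence $A^2$ determines $(\Pic X,K,A)$ up to isometry. So it suffices to write down one model for each sequence. This is done in Table~\ref{tab_forms}, as one checks by squaring consecutive differences. In types II and IV the basis of $\Pic X$ starts with a $0$-class $F$ and a $\gamma$-class $G$ with $F\cdot G=1$; in type II we have $\gamma=c+2\ge0$. In the other types it starts with a $1$-class $H$. The remaining basis elements $x_a,e_a,E_i$ are $(-1)$-classes, each orthogonal to all other basis elements. We put $G'=F+G-x_1-x_2$, and define $H'$ and $e'_a$ as in the introduction.

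\begin{table}[h]
\caption{Toric systems of the second kind}\label{tab_forms}
{\small
$$\begin{array}{|c|l|l|}\hline
\text{type}&D_1,\ldots,D_n&\text{range}\\ \hline
\text{IIa}&0;\ E_1,\ldots,E_p;\ F;\ G;\ F+G-E_{p+1},\ldots,F+G-E_k;\ F+G&k+\gamma\ge5\\
\text{IIb}&0;\ E_1,\ldots,E_k;\ F;\ G,G';\ F+G-x_1,F+G-x_2&k+\gamma\ge4\\
\text{IIc}&x_3,x_4;\ x_3+x_4,F;\ G,G';\ F+G-x_1,F+G-x_2&\gamma\ge3\\
\text{III}&0;\ E_1,\ldots,E_p;\ H;\ 2H-E_{p+1},\ldots,2H-E_k;\ 2H&k\ge4\\
\text{IV}&0;\ E_1,\ldots,E_k;\ F+G;\ 2F+G,F+2G&\gamma=0,\ k\ge3\\
\text{V}&0;\ E_1,\ldots,E_k;\ H;\ 2H-e_1-e_2;\ 2H-e_1,2H-e_2&k\ge3\\
\text{VI}&0;\ E_1,\ldots,E_k;\ H,H';\ 2H-e_a-e_b\ \ (1\le a<b\le3)&k\ge3\\ \hline
\end{array}$$}
\end{table}

Semicolons separate the blocks, except that in type II the classes $F$ and $G$ lie in one block when $\gamma=0$.

\subsection{Test classes}

\begin{definition}
Fix a model from Table~\ref{tab_forms}. A \emph{test class} is a class $N$, together with a set $\Phi(N)$ of roots, such that:
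\begin{enumerate}
\item[(T1)] $N$ is a sum of differences with $r\ge-1$, and every $(-1)$-class orthogonal to $N$ is a difference;
\item[(T2)] each $R\in\Phi(N)$ has $N\cdot R<0$ and $D_i\cdot R\in\{0,-1\}$ for all $i$;
\item[(T3)] for every strong exceptional system realizing the model, all irreducible curves $C$ with $N\cdot C<0$ have their classes in $\Phi(N)$.
\end{enumerate}
\end{definition}

\begin{predl}\label{prop_test}
The following are test classes.
\begin{enumerate}
\item $N=F$ in type II. If $\gamma\ge3$, then $\Phi(F)=\emptyset$. If $\gamma\le2$, then $\Phi(F)$ consists of the roots
$$\gamma F-G+\sum_{x\in I}x\qquad\text{and, in type IIb,}\qquad \gamma F-G'+\sum_{x\in I'}x.$$
Here $I\ne\{x_1,x_2\}$ is a set of $2-\gamma$ of the classes $x_a,E_i$, and $I'$ is a set of $2-\gamma$ of the classes $E_i$.
\item $N=H$ in type III and $N=F+G$ in type IV, with $\Phi(N)=\emptyset$.
\item $N=H$ in types V and VI, with $\Phi(H)=\{E_i+e_a+e_b-H\mid a\ne b\}$.
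\end{enumerate}
\end{predl}
\begin{proof}
Let $x$ run over the basis elements $x_a,e_a,E_i$. The $(-1)$-classes orthogonal to $N$ are the classes $x$ and, in type II, the classes $F-x$. Now (T1) and (T2) are read off from the table. To prove (T3), let $C$ be irreducible with $N\cdot C<0$. By Lemma~\ref{lem_bound}, $p_a(C)=0$, and $D\cdot C\ge-1$ for every effective difference $D$.

(1) Put $f=-F\cdot C$ and $g=G\cdot C$. Since $x$ and $F-x$ are differences, we have $-1\le x\cdot C\le1-f$. Hence
$$C=(g+f\gamma)F-fG+\sum_{x\in I}x,\qquad\text{where } I=\{x\mid x\cdot C=-1\}.$$
As $K=(\gamma-2)F-2G+\sum x$, the equation $C^2+K\cdot C=-2$ becomes
\begin{equation}\label{eq_genus}
|I|=(f+1)(1-g)-\tfrac12\gamma f(f+1).
\end{equation}

In type IIc we have $f\le2$. If $f=2$, then $|I|=4$, but the right side of \eqref{eq_genus} is divisible by $3$. If $f=1$, adding the inequalities for the differences $F+G-x_1-x_3$ and $F+G-x_2-x_4$ gives $|I|\ge-2g$. By \eqref{eq_genus} this means $\gamma\le2$, which is excluded.

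In types IIa and IIb the class $F$ is a difference, so $f=1$ and $|I|=2-\gamma-2g$. If $g\ge1$, then $\gamma=0$ and $C=F-G$ is a block root, which is impossible. If $g=0$, we get the first family; the set $\{x_1,x_2\}$ would give the block root $F-G'$. In type IIa the difference $F+G$ shows that $g\ge0$. In type IIb the difference $G$ shows that $g\ge-1$. For $g=-1$ the differences $F+G-x_a$ force $x_1,x_2\in I$, and we get the second family.

(2) In type III the class $2H$ is a difference. In type IV the class $3(F+G)$ is a sum of two effective differences. In both cases it follows that $N\cdot C\ge0$.

(3) The differences $H$, $E_i$ and $H-E_i$ give $H\cdot C=-1$ and $E_i\cdot C\in\{0,-1\}$. The differences $e_a$ and the divisors of the last block show that $e_a\cdot C\in\{0,-1\}$, with at least two values $-1$. So $C=\sum_{x\in I}x-H$, and $p_a(C)=0$ gives $|I|=3$. The set $I=\{e_1,e_2,e_3\}$ would give the block root $H-H'$.
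\end{proof}

For a test class $N$ of a strong exceptional system, let $\Psi(N)\subset\Phi(N)$ be the subset of effective nodal roots.

\begin{lemma}\label{lem_reduce}
The elements of $\Psi(N)$ can be listed as $R_1,\ldots,R_t$ so that, with $w_j=s_{R_1}\cdots s_{R_j}$,
\begin{itemize}
\item each $C_j=w_{j-1}R_j$ is a $(-2)$-curve;
\item each $w_jA$ is strong exceptional;
\item $w_tN$ is nef.
\end{itemize}
The list may start with any disjoint $(-2)$-curves from $\Phi(N)$. If the elements of $\Psi(N)$ are pairwise orthogonal, then all of them are $(-2)$-curves.
\end{lemma}
\begin{proof}
Put $w_0=1$ and $N_j=w_jN$. If $N_{j-1}$ is not nef, choose any irreducible curve $C_j$ on which it is negative. By (T3) for $w_{j-1}A$, it is a $(-2)$-curve of class $w_{j-1}R_j$ with $R_j\in\Phi(N)$. We have $w_j=s_{C_j}w_{j-1}$, so $w_jA$ is strong exceptional by (T2) and Lemma~\ref{lem_twist}. Moreover
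\begin{equation}\label{eq_step}
N_{j-1}=N_j+m_jC_j,\qquad m_j=N_j\cdot C_j>0.
\end{equation}
All $N_j$ are effective by (T1), so the process stops, at a nef class $N_t$.

The roots $R_j$ are nodal. We claim that $w_lR_j$ is effective for all $l<j$. This holds for $l=j-1$. The class $N_l$ is negative on $w_lR_j$ and positive on $C_l$, so $w_lR_j\ne C_l$, and Lemma~\ref{lem_nodal}(2) lets us pass from $l$ to $l-1$. Thus $R_j\in\Psi(N)$. Also $R_j\ne R_l$ for $l<j$, because $w_lR_l=-C_l$.

Conversely, let $R\in\Psi(N)$. The root $w_tR$ is not effective, since $N_t$ is negative on it. For the first $j$ such that $w_jR$ is not effective, Lemma~\ref{lem_nodal}(2) gives $w_{j-1}R=C_j$, so $R=R_j$.

The last two claims hold because $w_{j-1}R=R$ for $R$ orthogonal to $R_1,\ldots,R_{j-1}$.
\end{proof}

\begin{predl}\label{prop_key}
Let $T$ be a $(-1)$-class orthogonal to $N$ and to $\Psi(N)$. Then the divisor in $|T|$ contains a $(-1)$-curve orthogonal to $N$. Consequently, if $A$ is primitive, then every $(-1)$-class orthogonal to $N$ has non-zero product with some element of $\Psi(N)$.
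\end{predl}
\begin{proof}
By (T1) and (S1) we have $h^0(T)=1$, so we regard $T$ as an effective divisor. All $w_j$ fix its class. Hence $T\cdot C_j=0$ for all $j$, and $T\cdot N_t=0$. As $N_t$ is nef, it has degree zero on each component of $T$.

Suppose that $N_j$ has degree zero on each component of $T$. By \eqref{eq_step}, $C_j$ is not such a component. Since $T\cdot C_j=0$, it is disjoint from $T$. So $N_{j-1}$ also has degree zero on each component. By descending induction, so does $N$.

Some component $\Theta$ has $K\cdot\Theta<0$. If $\Theta^2\ge0$, then Riemann--Roch gives $h^0(\Theta)\ge2$, contrary to $h^0(T)=1$. So $\Theta$ is a $(-1)$-curve. It is a difference by (T1).
\end{proof}

\subsection{Primitive systems}

\begin{predl}\label{prop_second}
A primitive system of the second kind has type IIb with $\gamma=0$.
\end{predl}
\begin{proof}
We exclude the other cases by Proposition~\ref{prop_key}. We use repeatedly that two elements of $\Psi(N)$ cannot differ by a block root (Lemma~\ref{lem_nodal}(3)).

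\emph{Types III, IV, and II with $\gamma\ge3$.} Here $\Phi(N)$ is empty, while there is a $(-1)$-class orthogonal to $N$.

\emph{Type II with $\gamma=2$.} The class $E_1$ is orthogonal to $\Phi(F)$.

\emph{Type II with $\gamma=1$.} For each $i$, the set $\Psi(F)$ contains $F-G+E_i$ or, in type IIb, $F-G'+E_i$. Since $k\ge3$, two of these roots differ by a block root $E_i-E_j$.

\emph{Type V.} The set $\Psi(H)$ contains $E_i+e_1+e_2-H$ for $i=1,2$, and these roots differ by a block root.

\emph{Type VI.} For each $i$, the set $\Psi(H)$ contains a root $E_i-e'_{a(i)}$, and the $a(i)$ are distinct. Interchanging $(H,e_a)$ with $(H',e'_a)$ only permutes the divisors of the model. So we also get effective roots $E_i-e_{b(i)}$ with distinct $b(i)$. As $k\ge3$, there is $j\ne1$ such that $b=b(j)$ differs from $a=a(1)$. Then
$$K+(2H-e_a-e_b)=\sum E_i-e'_a-e_b$$
is effective, contrary to (S3).

\emph{Type IIa with $\gamma=0$.} Here $k\ge5$, and both $F$ and $G$ are test classes. Define a graph $\Gamma_F$ on $\{1,\ldots,k\}$ by joining $i,j$ if $E_i+E_j-G\in\Psi(F)$. Define $\Gamma_G$ symmetrically. Taking $T=E_i$, we see that these graphs have no isolated vertices. Taking $T=F-E_i$, we see that no vertex lies on all edges of $\Gamma_F$. A family of pairwise meeting edges has a common vertex or is a triangle, so $\Gamma_F$ has two disjoint edges. An edge of $\Gamma_G$ through a fifth vertex misses one of them. Adding the two corresponding roots, we find that $K+(F+G)=\sum E_i-F-G$ is effective. This contradicts (S3).
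\end{proof}

\section{Toric systems of the second kind: hexagonal systems}\label{s_hex}

Systems of type IIb with $\gamma=0$ are exactly the hexagonal ones: put
$$(F_1,F_2,F_3,H,H')=(F,\ G,\ G',\ F+G-x_1,\ F+G-x_2).$$
Below, $\{a,b,c\}=\{1,2,3\}$. We have
$$F_c=e_a+e'_b,\qquad F_a+F_b=H+e'_c,\qquad K+H'=\sum E_i-H,\qquad K+H=\sum E_i-H'.$$
We may \emph{relabel} by permuting the $E_i$, permuting the indices $a$, or interchanging $(H,e_a)$ with $(H',e'_a)$.

Let $A$ be a strong exceptional hexagonal system. By Proposition~\ref{prop_test}, each $F_a$ is a test class, with
$$\Phi(F_a)=\{\beta^b_{ij},\ \beta^c_{ij},\ E_i-e_a,\ E_i-e'_a\}.$$
Put $\Psi=\Psi(F_1)\cup\Psi(F_2)\cup\Psi(F_3)$. We view $\Psi$ as a graph on $\{1,\ldots,k\}$. The root $\beta^a_{ij}$ is an \emph{edge} $ij$ of \emph{colour} $a$. The roots $E_i-e_a$ and $E_i-e'_a$ are \emph{loops} of colour $a$ at $i$.

\begin{lemma}\label{lem_graph}
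The graph $\Psi$ has the following properties.
\begin{enumerate}
\item[(G1)] Edges of one colour are disjoint, and no two edges have the same pair of ends.
\item[(G2)] Edges of different colours meet.
\item[(G3)] If there is a loop of colour $a$ at $i$, then every edge of colour $a$ contains $i$.
\item[(G4)] There are at most two loops of colour $a$. If there are two, they are $E_i-e_a$ and $E_j-e'_a$ with $i\ne j$.
\item[(G5)] If $E_i-e_a$ and $E_j-e'_b$ are loops, with $i\ne j$ and $a\ne b$, then $ij$ is an edge of colour $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
A violation of (G1) or (G4) gives two nodal roots which differ by a block root $E_i-E_j$, $F_a-F_b$ or $H-H'$. This contradicts Lemma~\ref{lem_nodal}(3), which also gives (G5). If (G2) or (G3) fails, the sum of the two offending roots shows that $\sum E_i-H$ or $\sum E_i-H'$ is effective. This contradicts (S3).
\end{proof}

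\begin{lemma}\label{lem_psi}
If $\Psi$ contains the star, then it equals the star. If $\Psi$ contains the diamond, then after relabelling the rest of $\Psi$ is one of
$$\emptyset,\qquad\{\beta^1_{34}\},\qquad\{E_1-e_1\},\qquad\{E_1-e_1,\ E_2-e'_1\}.$$
In both cases $A$ is exotic.
\end{lemma}
\begin{proof}
Suppose that $\Psi$ contains the star. An edge of colour $a$ contains the vertex $a$ by (G3), so it is $a4$ by (G1). By (G3) and (G4), a further loop could only be $E_4-e'_a$. Then (G5) gives an edge $b4$ of colour $c$, which is impossible. The six roots of the star are pairwise orthogonal, so they are $(-2)$-curves by Lemma~\ref{lem_reduce}.

Suppose that $\Psi$ contains the diamond. By (G1) and (G2), the only possible further edge is $\beta^1_{34}$. By (G3), loops have colour $1$, lie at the vertices $1,2$, and occur only if $\beta^1_{34}\notin\Psi$. Now (G4) gives the list. The sets $\Psi(F_2)$ and $\Psi(F_3)$ consist of edges, and together they contain all edges. Edges are pairwise orthogonal by (G1) and (G2), so they are $(-2)$-curves by Lemma~\ref{lem_reduce}.
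\end{proof}

\begin{predl}\label{prop_hex}
A primitive hexagonal system is exotic.
\end{predl}
\begin{proof}
Apply Proposition~\ref{prop_key} to $N=F_a$, first with $T=E_i$ and then with $T=e_b$ and $T=e'_b$. We obtain:
\begin{enumerate}
\item[(i)] every vertex has a loop of colour $a$ or lies on an edge of another colour;
\item[(ii)] if there is no edge of colour $b$, then there are two loops of each colour $a\ne b$.
\end{enumerate}

Suppose that there is no edge of colour $3$. By (ii) and (G4), for $a=1,2$ the loops of colour $a$ occupy a pair $V_a$ of vertices. By (G3), the only possible edge of colour $a$ is $V_a$. Since $k\ge4$, condition (i) for $a=1$ shows that $V_2$ is an edge of colour $2$ disjoint from $V_1$. Likewise $V_1$ is an edge of colour $1$. This contradicts (G2). So there are edges of all three colours. By (i) and (G3), every vertex then lies on an edge.

Suppose that some colour has two edges, say $13$ and $24$ of colour $2$. By (G3) there are no loops of colour $2$. So, by (i), the edges of colours $1$ and $3$ cover all vertices. By (G2) these edges are among $12,23,34,14$. Hence two of them are disjoint, and by (G2) they have the same colour. After relabelling they are $14$ and $23$, of colour $3$. An edge of colour $1$ is then $12$ or $34$, and after relabelling $\Psi$ contains the diamond.

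Otherwise there is exactly one edge of each colour. The three edges meet pairwise and cover $k\ge4$ vertices. So after relabelling they are the $\beta^a_{a4}$. By (i), each vertex $a\le3$ has a loop of colour $a$. There is no edge $ab$, so by (G5) these loops are either all $E_a-e_a$ or all $E_a-e'_a$. After relabelling $\Psi$ contains the star.

In both cases Lemma~\ref{lem_psi} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
We prove the first statement by induction on $\rank\Pic X$. If the rank is $\le2$, it holds by definition. For primitive systems it follows from Propositions~\ref{prop_first}, \ref{prop_second} and~\ref{prop_hex}. Otherwise, after permutations inside blocks, some $A_m=E$ with $m<n$ is a $(-1)$-curve, and $A$ is an elementary augmentation of a strong exceptional system $A'$. If $A'$ is a strong exceptional augmentation, so is $A$.

Let $A'$ be exotic. Up to symmetry,
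$$(A')^2=(-1,-2,\ldots,-2,-1,-2,-2,-1,-2,1-k).$$
Inserting $E$ lowers the squares of both neighbours by one, and $A_i^2\ge-2$ for $i<n$. So $E$ is inserted between the last entry and the first, and $A$ is hexagonal with $E_{k+1}=E$. Each curve of the diamond or star of $A'$ is negative on some $F_a$, so it lies in the base locus of $|F_a|$. The centre of the blow-up does not, because $h^0(F_a-E)=1<h^0(F_a)$ by (S1). So these curves remain $(-2)$-curves, and $A$ is exotic.

For the second statement, let $A$ be exotic. Since $A_n^2\le-3$, permutations only reorder the blocks. So any $(-1)$-class which becomes an entry after permutations and cyclic shifts is one of
$$E_i,\qquad e_a,\qquad e'_a,\qquad F_a-E_i.$$
The class $E_i$ is negative on edges through $i$. The classes $e_a,e'_a$ are negative on edges of colour $a$. The class $F_a-E_i$ is negative on edges of colour $\ne a$ missing $i$, and on loops of colour $a$ not at $i$. Inspecting the diamond and the star, we see that only the $E_i$ with $i>4$ can be $(-1)$-curves. Contracting such a curve gives, up to a cyclic shift, an exotic system with smaller $k$. By induction on $k$, the system $A$ is not an augmentation in the weak sense.
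\end{proof}

\section{Classification of surfaces with exotic toric systems}\label{s_surf}

\begin{proof}[Proof of Theorem~\ref{th_surfaces}]
By Theorem~\ref{th_main}, we have to find the surfaces with a strong exceptional exotic system $A$.

Let $A$ be such a system. The class $N=F_1+F_2+F_3$ is a test class with $\Phi(N)=\bigcup\Phi(F_a)$. Indeed, the $(-1)$-classes orthogonal to $N$ are the $E_i$, the class $N$ is negative on all edges and loops, and a curve negative on $N$ is negative on some $F_a$. Apply Lemma~\ref{lem_reduce} to $\Psi(N)=\Psi$, starting with the diamond or the star.

We pass to the system $w_tA$ and use the same letters for its basis. Now $N$ is nef, so the set $\Psi(N)$ of this system is empty. By Proposition~\ref{prop_key}, each $E_i$ contains a $(-1)$-curve $E_j$, and $j=i$ by (S2). So the $E_i$ are disjoint $(-1)$-curves. Contract them to distinct points $p_i$. The resulting surface has degree $6$ and nef anticanonical class $N$. Its roots $F_a-F_b$ and $\pm(H-H')$ are not effective. Hence it is $S$, the $F_a$ are the fibres of the $\pi_a$, and the $e_a,e'_a$ are the sides of the hexagon.

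In the new basis, the $(-2)$-curve $C_j$ is given by the expression $-v_jR_j$, where $v_j=s_{R_t}\cdots s_{R_{j+1}}$. By Lemma~\ref{lem_psi}, these expressions are as in Table~\ref{tab_curves}, where $E_{ij}=E_i+E_j$.

\begin{table}[h]
\caption{The curves $C_j$}\label{tab_curves}
\begin{center}
\begin{tabular}{|p{4.6cm}|p{8.6cm}|c|}\hline
$R_1,\ldots,R_t$&$-v_jR_j$&kind\\ \hline
diamond (and $\beta^1_{34}$)&$F_1-E_{12}$, $F_2-E_{13}$, $F_2-E_{24}$, $F_3-E_{14}$, $F_3-E_{23}$ (and $F_1-E_{34}$)&I\\ \hline
star&$F_a-E_{a4}$ and $e_a-E_a$ for $a=1,2,3$&II\\ \hline
diamond, $E_1-e_1$&$F_1-E_{12}$, $e'_3-E_3$, $F_2-E_{24}$, $e'_2-E_4$, $F_3-E_{23}$, $e_1-E_1$&II\\ \hline
diamond, $E_1-e_1$, $E_2-e'_1$&$F_1-E_{12}$, $e'_3-E_3$, $e_3-E_4$, $e'_2-E_4$, $e_2-E_3$, $e_1-E_1$, $e'_1-E_2$&III\\ \hline
\end{tabular}
\end{center}
\end{table}

The class $F_a-E_{ij}$ is a $(-2)$-curve exactly when some $a$-conic contains $p_i,p_j$ and no other centre. For a side $e$, the class $e-E_i$ is a $(-2)$-curve exactly when $e$ contains $p_i$ and no other centre. So $p_1,\ldots,p_4$ is a special quadruple of the kind shown, and the other centres lie outside $B$. The point off the hexagon is $p_4$ in the second row and $p_2$ in the third.

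Conversely, let $X$ be a blow-up of $S$ as in the theorem. Let $A^0$ be the system \eqref{eq_hex} in the standard basis of $\Pic X$. The divisors $0,F_1,F_2,F_3,H,H'$ give a strong exceptional collection on $S$, as does every toric system with all $A_i^2\ge-2$ on a del Pezzo surface \cite[Corollary 4.9]{EXZ}. So $A^0$ is exceptional by (F3). It is strong because the centres are distinct and $|F_a|,|H|,|H'|$ have no base points on $S$.

Up to symmetries of the hexagon, the sides chosen in (II) are $e_1,e_2,e_3$ or $e_1,e'_2,e'_3$. Also, an $a$-conic and a $b$-conic meet only once, so each conic in (I) contains just two of the four points. Hence, after relabelling, all classes $C_j=-v_jR_j$ in some row of Table~\ref{tab_curves} are $(-2)$-curves on $X$. Here the $R_j$ are written in the standard basis, and in the first row we take $t=5$.

We have $v_t=1$ and $v_{j-1}=s_{C_j}v_j$. By (T2), the divisors of $v_jA^0$ have degree $0$ or $1$ on $C_j$. Applying Lemma~\ref{lem_twist} repeatedly, we see that $v_0A^0$ is strong exceptional. A root $R_j$ of the diamond or star is orthogonal to $R_1,\ldots,R_{j-1}$, so $v_0R_j=-v_jR_j=C_j$. Thus $v_0A^0$ is exotic.
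\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_full}]
By Theorem~\ref{th_main} and (F3), it remains to treat an exotic system $A$. The system $w_tA$ above comes by elementary augmentations from a strong exceptional system on $S$. So it is an exceptional augmentation, and it is full.

For a $(-2)$-curve $C$, the spherical twist in $\O_C(-1)$ is an autoequivalence of the derived category \cite{ST}. It sends $\O_X(D)$ to $\O_X(s_CD)$ if $D\cdot C\in\{0,1\}$; see \cite[Section 3]{Ho}. For $C=C_j$ it therefore sends the collection of $w_jA$ to that of $w_{j-1}A$. Hence $A$ is full.
\end{proof}

\begin{remark}
The first row of Table~\ref{tab_curves} with five curves, the third row and the fourth row give the Dynkin diagrams $5A_1$, $A_3+3A_1$ and $A_1+2A_3$. On four labelled vertices there are $36$, $144$ and $72$ graphs $\Psi$ of these shapes. These are the numbers of essentially different counterexamples found by computer for these three types in \cite[Section 14]{EXZ}.
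\end{remark}

\section{Exceptional toric systems in degree $\ge4$}\label{s_four}

Here we prove the first half of Theorem~\ref{th_four}. In this section a \emph{line} means a $(-1)$-class. An \emph{arc} is the sum of a non-empty proper cyclic segment of entries of $A$. The complement of an arc $D$ is the arc $-K-D$. So, by Serre duality, $A$ is exceptional if and only if $-D$ is not effective for any arc $D$.

Lines are effective on every rational surface of positive degree \cite[Section 2]{EXZ2}. For $4\le K^2\le6$, we identify $(\Pic X,K)$ with the lattice of a del Pezzo surface. There, effective classes are sums of lines. So Riemann--Roch gives
\begin{equation}\label{eq_rr}
\chi(M)>0\ \Longrightarrow\ \text{$M$ or $K-M$ is a (possibly empty) sum of lines.}
\end{equation}
The second option is impossible if $-K\cdot(K-M)<0$.

\begin{lemma}\label{lem_root}
Let $4\le K^2\le6$. Let $D$ be an $r$-class with $r\le-2$, and let $E$ be a line with $D\cdot E<0$. Then there is a root $\rho$ such that $E-\rho$ is a line and $\rho-D$ is a sum of lines.
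\end{lemma}
\begin{proof}
We have $\chi(E-D)=-D\cdot E>0$, so $E-D$ is a sum of $m=-r-1\ge1$ lines. If a summand $E'$ is orthogonal to $E$, take $\rho=E-E'$. If the summands include both $E$ and a line meeting $E$, replace these two by another singular fibre of the conic bundle which they define. This reduces us to the first case.

If all summands equal $E$, then $D\cdot E=m-1\ge0$, which is false. The remaining case is that all summands have product $1$ with $E$. Then they are pairwise equal or disjoint, since lines form no triangles in degree $\ge4$. This gives $\chi(E-D)\le1$, whereas $-D\cdot E=m+1\ge2$.
\end{proof}

Let $A$ be exceptional, with $4\le K^2\le6$. Let $Y$ be the toric surface from (F1). Identify $\Pic Y$ with $\Pic X$ so that the invariant curves are the $A_i$. Let $W$ be the group generated by the reflections in the entries of square $-2$; it is a product of Weyl groups of type $A$. Let $\BB$ be the union of the $W$-orbits of the entries of square $\le-3$. Each element in the orbit of such an entry $A_i$ is $A_i$ plus a sum of entries of square $-2$. Hence the elements of $\BB$ are effective on $Y$, and elements of different orbits have non-negative product.

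Blow up $X$ and augment $A$ until the degree is $4$. We get an exceptional system on a surface $\tilde X$, whose toric surface $\tilde Y$ is a blow-up of $Y$. In $\Lambda=\Pic\tilde X=\Pic\tilde Y$ define
\begin{align*}
U&=\{\text{roots effective on }\tilde X\},\\
V&=\{\text{roots }\rho\mid\rho-D\text{ is a sum of lines for some }D\in\BB\}.
\end{align*}
The roots in $V$ are effective on $\tilde Y$.

\begin{predl}\label{prop_omega}
There is a linear function $\omega\colon\Lambda\to\mathbb R$ which is positive on $U\cup V$.
\end{predl}
\begin{proof}
In this proof $K$ is the canonical class in $\Lambda$. There are ten $0$-classes in $\Lambda$, forming five pairs $x$, $\bar x=-K-x$. We have $x\cdot\bar x=2$, and $x\cdot y=1$ for $y\ne x,\bar x$. The roots are the classes $y-x$ with $y\ne x,\bar x$. For an $r$-class $D$ and a root $\rho$ we have $\chi(\rho-D)=-1-\rho\cdot D$. So \eqref{eq_rr} gives
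\begin{equation}\label{eq_V}
D\in\BB,\quad\rho\cdot D\le-2\quad\Longrightarrow\quad\rho\in V.
\end{equation}

\emph{Step 1. If a root $\rho$ is effective on $\tilde Y$, then $-\rho\notin U$.}
On $\tilde Y$ we have $h^0(-K)\ge2$, so $h^0(\rho)>h^0(\rho+K)$. Hence some section of $\O(\rho)$ does not vanish identically on the toric boundary. It vanishes on some boundary component, since $\rho^2<0$. Take a maximal segment $D'$ of components on none of which it vanishes identically. The section has zeros at both ends of $D'$, so $\rho\cdot D'\ge2$. The arc $D=-K-D'$ then has $\rho\cdot D\le-2$. The class $K-(\rho-D)=-\rho-D'$ is not effective on $\tilde Y$. So $\rho-D$ is a sum of lines by \eqref{eq_rr}. If $-\rho$ were effective on $\tilde X$, so would be $-D$, contrary to exceptionality.

\emph{Step 2. Each $D\in\BB$ either equals $-K-2H$ for a $1$-class $H$, or has $D\cdot x=1$ for a $0$-class $x$.}
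Let $D'$ be a line or an element of $\BB$. The class $-D-D'$ is not effective on $\tilde Y$, and $K+D+D'$ has negative anticanonical degree. Since $\chi(-D-D')=D\cdot D'-1$, \eqref{eq_rr} gives
\begin{equation}\label{eq_one}
D\cdot D'\le1.
\end{equation}
So $P=-K-D$ is nef on the del Pezzo surface of degree $4$. It has $P^2=-D^2\ge3$ and $\chi(-P)=0$. Contract $(-1)$-curves orthogonal to $P$ as long as possible. If the resulting surface had Picard rank $\ge3$, the adjoint class of $P$ would be nef on it, and would have positive Euler characteristic. This contradicts $\chi(-P)=0$. So the surface is $\P^2$, $\mathbb F_0$ or $\mathbb F_1$. There $\chi(-P)=0$ means that $P=2H$, or that $P\cdot x=1$ for the fibre $x$ of a ruling. This proves the claim.

In the second case we call $x$ the \emph{ruling} of $D$. Let $\mathcal L$ be the set of rulings of elements of $\BB$. For $0$-classes $a,b$, write $a<b$ if $b-a$ is non-zero and effective on $\tilde Y$. Let $x$ be the ruling of $D$ and let $b\ne x,\bar x$. By \eqref{eq_V}, $b\cdot D<0$ implies $x<b$. Since $(b+\bar b)\cdot D=D^2+2<0$, we get
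\begin{equation}\label{eq_half}
x<b\quad\text{or}\quad x<\bar b\qquad(x\in\mathcal L,\ b\ne x,\bar x).
\end{equation}

\emph{Step 3. The set $\mathcal L$ contains no pair $x,\bar x$ and is totally ordered by $<$.}
Let $\langle\ ,\ \rangle$ be minus the intersection form on $K^\perp\otimes\mathbb R$. The vectors $\varepsilon_x=x+K/2$ form an orthonormal basis together with its negative. For $D\in\BB$ put $t=-D^2/2\ge3/2$ and write $D=\frac{t-1}2K+v$. Then
$$v\in K^\perp,\qquad\langle v,v\rangle=t^2+1,\qquad D\cdot b=1-t-\langle v,\varepsilon_b\rangle.$$
If $x$ is a ruling of $D$, then $v=-t\varepsilon_x+u$, where $u$ is a unit vector orthogonal to $\varepsilon_x$. In particular the ruling is unique. Let $D'\in\BB$ have data $t',v'$ and ruling $y\ne x$. Then
$$D\cdot D'=(t-1)(t'-1)-\langle v,v'\rangle.$$
If $y=\bar x$, this is at least $\frac14+\frac94-1$, contrary to \eqref{eq_one}.

Suppose that $x$ and $y$ are incomparable. Then $D\cdot y\ge0$ and $D'\cdot x\ge0$. That is, $\langle v,\varepsilon_y\rangle\le1-t$ and $\langle v',\varepsilon_x\rangle\le1-t'$. Hence
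$$\langle v,v'\rangle\ge t(t'-1)+t'(t-1)-1,\qquad D\cdot D'\le2-tt'<0.$$
So $D'=wD$ for some $w\in W$, and $y=wx$. Then $y-x$ is a vector of square $-2$ in the root lattice of $W$. So $y-x$ or $x-y$ is effective on $Y$, a contradiction.

\emph{Step 4.} Draw an arrow $a\to b$ between $0$-classes if $b-a\in U\cup V$. We claim that there is no oriented cycle.

First suppose that $D=-K-2H$ lies in $\BB$. By \eqref{eq_V}, every root with $H\cdot\rho>0$ is effective on $\tilde Y$. With Step 1, this shows that $H$ is non-negative on $U\cup V$. If $\rho-D$ is a sum of lines, then $H\cdot\rho\ge H\cdot D=1$. So the arrows coming from $D$ lie on no cycle.

If $a\to b$ comes from a class $D$ with ruling $y$, then $y\cdot(b-a)\ge y\cdot D=1$, so $a=y$ or $b=\bar y$. Thus each $V$-arrow $a\to b$ on a cycle has $a\in\mathcal L$ or $\bar b\in\mathcal L$. A cycle must contain a $V$-arrow, since the roots in $U$ are effective on $\tilde X$.

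Given a cycle, let $x$ be the least element of $\mathcal L$ such that $x$ or $\bar x$ lies on it. An arrow $a\to b$ gives an arrow $\bar b\to\bar a$ with the same root, so we may assume that $x$ lies on the cycle. Go backwards from $x$ to the nearest $V$-arrow $a\to b$. The path from $b$ to $x$ consists of $U$-arrows and may be empty.

If $a\in\mathcal L$, then $x\le a<b$. If $b=\bar y$ with $y\in\mathcal L$ and $y\ne x$, then $x<y$. In this case \eqref{eq_half} gives $y<\bar x$, which is the same as $x<b$. So in all cases $x<b$ or $b=\bar x$.

If $b\ne\bar x$, the root $b-x$ contradicts Step 1. If $b=\bar x$, the path passes through some $c\ne x,\bar x$. Then $x-c$ and $x-\bar c=c-\bar x$ both lie in $U$, which contradicts \eqref{eq_half} and Step 1. The claim is proved.

Finally, choose a real function $f$ on the $0$-classes which increases along arrows. The formulas $\omega(K)=0$ and $\omega(\varepsilon_a)=f(a)-f(\bar a)$ define the required function.
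\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{th_four}]
By (F3) and induction, it suffices to show the following for $4\le K^2\le7$: after permutations preserving exceptionality, some entry of $A$ is a $(-1)$-curve.

If $K^2=7$, there are three lines. At least two of them are entries of $A$, and at least two are $(-1)$-curves on $X$, namely the components of a singular fibre. So we are done.

Let $K^2\le6$. Choose a line $E\in\Pic X$ on which $\omega$ is minimal. By Lemma~\ref{lem_root} and Proposition~\ref{prop_omega}, $E$ is non-negative on $\BB$ and on all $r$-classes with $r\le-2$ which are effective on $X$. A negative curve $C$ on $X$ has $p_a(C)=0$: otherwise $K+C$ is effective, and $C$ moves because $h^0(-K)\ge2$. The effective class $E$ is negative on some negative curve, which must therefore be a $(-1)$-curve. Distinct lines have non-negative product, so $E$ is that curve.

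Suppose that $E\cdot A_l<0$ for an entry with $A_l^2=-2$. Then $E\cdot A_l=-1$ and $E-A_l$ is a line. As $E$ is a $(-1)$-curve, $A_l$ is not effective on $X$. Neither is $K-A_l$, because $-K$ is effective and $-A_l$ is not. So $\O_X(A_l)$ has no cohomology, and by (F2) we may replace $A$ by the exceptional system $s_{A_l}A$. This does not change $\BB$. The class on $Y$ corresponding to $E$ stays effective and loses the curve $A_l$, so the procedure stops.

At that point $E$ is non-negative on all entries of square $\le-2$. It is negative on some negative curve of $Y$, and all such curves are invariant. So $E$ is negative on an entry of square $-1$, and hence equals this entry.
\end{proof}

\section{A counterexample in degree $3$}\label{s_three}

It remains to prove the second half of Theorem~\ref{th_four}. Let $X$ be a weak del Pezzo surface of degree $3$ and type $2A_2$, obtained from $\P^2$ by blowing up two chains of three infinitely near points. In the standard basis $L,E_1,\ldots,E_6$, the curves contracted to $\P^2$ are
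$$E_1-E_2,\ E_2-E_3,\ E_3\qquad\text{and}\qquad E_4-E_5,\ E_5-E_6,\ E_6.$$
Direct multiplication shows that
\begin{multline*}
A=(L-E_6,\ \ E_6-E_1-E_2,\ \ E_2,\ \ E_1-E_2,\ \ L-E_1-E_3-E_4-E_6,\\
E_4-E_5,\ \ E_5,\ \ E_3-E_4-E_5,\ \ L-E_3)
\end{multline*}
is a toric system with $A^2=(0,-3,-1,-2,-3,-2,-1,-3,0)$.

We check that $-D$ is not effective for any arc $D$. If the segment of $D$ contains $A_1$, $A_5$ or $A_9$, then $L\cdot D>0$, and $L$ is nef. The arcs inside $(A_2,A_3,A_4)$ are the non-zero effective classes $E_2$, $E_1-E_2$, $E_1$, and the classes
$$E_6-E_1-E_2,\qquad E_6-E_1,\qquad E_6-E_2.$$
The unique divisor in $|E_1+E_2|$ does not contain the curve $E_6$, so the negatives of these three classes are not effective. The arcs inside $(A_6,A_7,A_8)$ are symmetric. So $A$ is exceptional.

Permutations of $A$ only interchange $E_1$ with $E_2$, and $E_4$ with $E_5$. So, after any permutations and cyclic shifts, the entries of square $-1$ are among $E_1,E_2,E_4,E_5$. None of these is an irreducible curve. Hence $A$ is not an augmentation in the weak sense. \qed

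\begin{thebibliography}{EXZ2}

\bibitem[E]{E} A.~Elagin, \emph{A criterion for left-orthogonality of an effective divisor on a surface}, preprint, 2016.

\bibitem[EL]{EL} A.~Elagin, V.~Lunts, \emph{On full exceptional collections of line bundles on del Pezzo surfaces}, Mosc. Math. J. 16 (2016), 691--709.

\bibitem[EXZ]{EXZ} A.~Elagin, J.~Xu, S.~Zhang, \emph{On exceptional collections of line bundles on weak del Pezzo surfaces}, arXiv:1710.03972.

\bibitem[EXZ2]{EXZ2} A.~Elagin, J.~Xu, S.~Zhang, \emph{On cyclic strong exceptional collections of line bundles on surfaces}, Eur. J. Math. 7 (2021), 69--115.

\bibitem[HP]{HP} L.~Hille, M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. 147 (2011), 1230--1280.

\bibitem[Ho]{Ho} A.~Hochenegger, \emph{Exceptional sequences of line bundles and spherical twists: a toric example}, arXiv:1108.3734.

\bibitem[HI]{HI} A.~Hochenegger, N.\,O.~Ilten, \emph{Exceptional sequences on rational $\mathbb C^*$-surfaces}, arXiv:1106.4743.

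\bibitem[Ka]{Ka} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Kr]{Kr} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024), 1009--1018.

\bibitem[ST]{ST} P.~Seidel, R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.

\end{thebibliography}

\end{document}
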